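\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pfaff}
\DeclareMathOperator{\dv}{div}

\begin{document}
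\title{On the global invariants and anomalies of conformal higher spin geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Deser--Schwimmer conjecture, proved by Alexakis, describes the curvature integrals that are invariant under conformal re-scalings. We solve the corresponding problem when the metric is replaced by a differential operator of arbitrary order, and the re-scalings by left and right multiplication by differential operators. Around the flat Laplacian, this is the gauge symmetry of conformal higher spin gravity. We prove that in every even dimension $n\ge4$ the only local invariant is the action of Segal and Tseytlin, as Segal predicted, and the only rotation-invariant anomaly is that of the free scalar field. In odd dimensions $n\ge3$ there are no invariants and no anomalies. These results are cases of a general theorem: for every determined system with constant coefficients, the invariants and anomalies are computed by the homology of the complement of the characteristic variety.
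\end{abstract}

\section{Introduction}

\subsection{The problem and the main theorems.}

Let $n$ be even and let $I(g)$ be a scalar Riemannian invariant of weight $-n$. This means that $I(g)$ is a linear combination of complete contractions of the curvature and its covariant derivatives, with $I(t^2g)=t^{-n}I(g)$. In their work on conformal anomalies, Deser and Schwimmer \cite{DS} conjectured that if $\int I(g)\,dV_g$ is conformally invariant on all closed $n$-manifolds, then
\begin{equation}\label{ds}
I(g)=W(g)+\dv T(g)+c\cdot\Pf(g).
\end{equation}
Here $W(g)$ is a pointwise conformal invariant, $T(g)$ is a natural vector field and $\Pf(g)$ is the Chern--Gauss--Bonnet integrand. Alexakis began the proof in \cite{Al1} and completed it in the series of works that ends with \cite{Al2}.

The decomposition (\ref{ds}) leaves $W(g)$ arbitrary, and the number of choices grows with $n$. So conformal symmetry does not determine the anomaly, nor the action of conformal gravity. We show that a natural enlargement of the symmetry determines both.

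A metric can be encoded in its conformal Laplacian. Diffeomorphisms and conformal re-scalings then act, infinitesimally, by multiplying this operator on the left and on the right by operators of order at most one. The enlargement consists of dropping all restrictions on the order.

Throughout the paper $n\ge3$ and $p_a=-i\,\partial/\partial x^a$. Let $P=P(p)$ be an $r\times r$ matrix of complex polynomials with $\det P\not\equiv0$. Let $\cD$ be the algebra of $r\times r$ matrices of differential operators on $\R^n$ with smooth, compactly supported coefficients. We consider the operators $H=P+h$ with $h=\sum_\alpha h_\alpha(x)p^\alpha\in\cD$, and the transformations
\begin{equation}\label{gauge}
\delta_\varepsilon H=AH-HB,\qquad \varepsilon=(A,B)\in\cD\oplus\cD .
\end{equation}

A multilinear form on $\cD$ is {\it local} if, on operators of any bounded order, it is the integral of a differential polynomial in their coefficients with no explicit dependence on $x$. A {\it local functional} is a formal series $F(H)=\sum_{k\ge1}F_k(h,\dots,h)$ of local forms.

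\begin{definition}\label{def1}
A global invariant is a local functional $F$ with $\delta_\varepsilon F=0$ for all $\varepsilon$. An anomaly is a formal series $\mathfrak B(\varepsilon;H)=\sum_{k\ge0}\mathfrak B_k(\varepsilon,h,\dots,h)$ of local forms which satisfies the Wess--Zumino condition
\begin{equation}\label{wz}
\delta_\varepsilon\mathfrak B(\varepsilon')-\delta_{\varepsilon'}\mathfrak B(\varepsilon)+\mathfrak B([\varepsilon,\varepsilon'])=0
\end{equation}
and vanishes on the parameters $\varepsilon=(HC,CH)$, $C\in\cD$, which act trivially. An anomaly is trivial if it equals $\delta_\varepsilon F$ for a local functional $F$.
\end{definition}

For $r=1$ and $P=|p|^2=\sum p_a^2$, the coefficients $h_\alpha$ are the fields of conformal higher spin gravity, and (\ref{gauge}) is the complexification of Segal's gauge symmetry $\delta H=\omega^\dagger H+H\omega$ \cite{Se}. Let $a(C;H)$ be the coefficient of $t^0$ in $\Tr(Ce^{-tH})$; it is defined in subsection \ref{heat}. Put
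\[
S(H)=a(1;H),\qquad \mathfrak A(\varepsilon;H)=a(A-B;H).
\]
The first is the action of Segal \cite{Se} and Tseytlin \cite{Ts}. The second is the anomaly of a free scalar field, computed by Bekaert, Joung and Mourad \cite{BJM}. Segal observed that his action appears to be the only invariant functional, and the same expectation is expressed in \cite{BGS}. In our setting it reads as follows.

\begin{conjecture}[Segal]\label{conj}
Let $P=|p|^2$ and let $n\ge4$ be even. Then every global invariant is a multiple of $S$.
\end{conjecture}

We prove this, together with the corresponding statement for anomalies.

\begin{theorem}\label{main}
Conjecture \ref{conj} is true. More precisely, let $P=|p|^{2\ell}\,\mathrm{Id}_r$ with $\ell,r\ge1$.
\begin{enumerate}
\item If $n$ is even, then $S\ne0$ and every global invariant is a multiple of $S$. Every $SO(n)$-invariant anomaly has the form $c\,\mathfrak A+\delta_\varepsilon F$, where $F$ is a local functional and the constant $c$ is unique.
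\item If $n$ is odd, then every global invariant is zero and every anomaly is trivial.
\end{enumerate}
\end{theorem}

The dependence on the parity of $n$ has a topological explanation, which applies to every $P$. Let
\[
U=\{p\in\C^n:\ \det P(p)\ne0\}.
\]
All homology groups have complex coefficients. We call $P$ {\it homogeneous} if its entries are homogeneous of the same degree.

\begin{theorem}\label{general}
Let $P$ be homogeneous. Then
\begin{align*}
\{\text{global invariants}\}&\cong \rH_n(U),\\
\{\text{anomalies}\}/\{\text{trivial anomalies}\}&\cong \rH_{n-1}(U)\oplus\bigl(\C^n\otimes \rH_n(U)\bigr).
\end{align*}
The invariant attached to $\gamma\in\rH_n(U)$ is
\begin{equation}\label{period}
S_\gamma(H)=\int_{\R^n}dx\int_\gamma \tr\bigl[\log(1+P^{-1}h)\bigr](x,p)\,dp ,
\end{equation}
where the bracket denotes the full symbol. The same conclusions hold for arbitrary $P$ if local forms are allowed to be formal series in the number of derivatives.
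\end{theorem}

In Theorem \ref{main}, the summand $\C^n\otimes\rH_n(U)$ is removed by rotation invariance. Theorem \ref{all} below extends Theorem \ref{general} to all ghost numbers up to $n-2$.

\subsection{Geometric applications and earlier work.}

We first return to (\ref{ds}). Let $g$ be a metric on $\R^n$ which is Euclidean outside a compact set, and let $Y_g$ be its conformal Laplacian, with principal symbol $|p|_g^2$. Put
\[
H_g=(\det g)^{1/4}\,Y_g\,(\det g)^{-1/4}.
\]
Since $H_{e^{2\phi}g}=e^{-\phi}H_ge^{-\phi}$, a conformal re-scaling is the transformation (\ref{gauge}) with $\varepsilon=(-\phi,\phi)$. A vector field acts by $\varepsilon=(A,A)$, where $A$ is its Lie derivative on half-densities. Substituting $H=H_g$ in a local functional gives a formal series in $g_{ab}-\delta_{ab}$, which we call its {\it restriction to metrics}. Let $a_n(g)$ be the coefficient of $t^0$ in the heat kernel of $Y_g$ on the diagonal.

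\begin{corollary}\label{metric}
Let $n\ge4$ be even, let $P=|p|^2$, and let $I(g)$ be a scalar Riemannian invariant of weight $-n$.
\begin{enumerate}
\item The functional $\int I(g)\,dV_g$ is the restriction to metrics of a global invariant if and only if $I=c\,a_n+c'\Pf+\dv T$.
\item Suppose that the restriction to metrics of some anomaly vanishes on vector fields and equals $\int\phi\, I(g)\,dV_g$ on conformal re-scalings. Then $I=c\,a_n+\dv T$.
\end{enumerate}
\end{corollary}

So if a conformal anomaly is compatible with the symmetry (\ref{gauge}), one constant determines both the conformally invariant term and the Pfaffian term in (\ref{ds}), modulo divergences. In dimension four, the two central charges must have the ratio $a/c=1/3$ of the free scalar.

Theorem \ref{general} also applies to the Dirac and Weyl operators. They have the same set $U$ as the Laplacian, and hence the same number of invariants and anomalies. If $P$ is a homogeneous scalar operator of order $m$ whose projective characteristic variety is smooth, the Milnor fibration \cite{Mi} gives
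\[
\dim\rH_n(U)=\dim\rH_{n-1}(U)=\frac{(m-1)^n+(-1)^n(m-1)}{m}.
\]

For the metric alone, the Wess--Zumino condition was analysed in all dimensions by Boulanger \cite{Bo}. For higher spins, earlier work constructs the action and particular anomalies \cite{Se,Ts,BJM,BGS}, or studies anomalies through three-point functions \cite{KM}. The question whether the known anomalies are the only ones is raised, for a related gauge algebra, in \cite{Bon}. Closest to our method is the work of Sharapov and Skvortsov \cite{SS}. They use cyclic cohomology to classify on-shell observables of higher spin gravities in dimensions three and four, to lowest order in the fields and with large matrices adjoined. Our results hold to all orders and include the scalar case $r=1$.

Our theorems concern formal expansions around $P$ and the fixed symmetry (\ref{gauge}). We do not treat deformations of the gauge symmetry, cocycles that involve antifields, or the truncation to even spins.

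\subsection{Plan of the paper.}

In section \ref{back} we polarize the functionals and express the problem as one of Lie algebra cohomology.

The main step is section \ref{order}. Every scalar operator with constant coefficients is a symmetry of $P$. For a form evaluated on $k$ plane wave operators, these symmetries force the $k$ outgoing momenta to be a permutation of the $k$ incoming ones. This idea goes back to Coleman and Mandula \cite{CM}; see also \cite{MZ}. Outside a set of codimension $n$, the permutation is unique and is a single cycle. A Hartogs-type argument then shows that every cocycle of low degree is cohomologous to a sum of cyclically ordered terms.

In section \ref{cyclic} we deduce that our cohomology is a cyclic cohomology, and compute it in terms of $U$. Section \ref{conclusion} identifies the generators and proves the results above.

\section{Background material.}\label{back}

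\subsection{Polarized forms and their symbols.}

Let $\cO=\C[p]$, and let $W\supset\cO$ now denote the Weyl algebra of differential operators with polynomial coefficients. A $k$-linear form $\varphi$ on $W$ has the {\it symbol}
\[
\widehat\varphi(q;u_1,\dots,u_k)=\varphi\bigl(e^{iq_1\cdot x}u_1(p),\dots,e^{iq_k\cdot x}u_k(p)\bigr)\in\C[[q_1,\dots,q_k]],
\]
where $u_j\in\cO$ and each $q_j$ is a vector of $n$ variables. This identifies the $k$-linear forms on $W$ with the linear maps $\cO^{\otimes k}\to\C[[q]]$. We call $\varphi$ {\it polynomial} if its symbol takes values in $\C[q]$. Define
\[
(Q_a\varphi)(w_1,\dots,w_k)=\sum_j\varphi(w_1,\dots,[p_a,w_j],\dots,w_k).
\]
The operator $Q_a$ multiplies the symbol by the $a$-th component of $q_1+\dots+q_k$.

Evaluation at $x=0$ identifies the integrands of local forms with the polynomial forms on $W$. By the Fourier transform, an integrand integrates to zero identically exactly when its symbol vanishes on $\sum q_j=0$. Hence {\it local forms are polynomial forms modulo the images of the $Q_a$}. Allowing formal series in the number of derivatives means dropping the word ``polynomial''.

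\subsection{The Lie complex and the cyclic complex.}

Let $E=E^0\oplus E^1$ be a graded vector space with $E^0=E^1=\C^r$, and regard $P$ as a map from $E^0$ to $E^1$. Then
\[
\cA=\End(E)\otimes W,\qquad d=[P,\,\cdot\,],
\]
is a differential graded algebra. Its elements of degree $1$ are the perturbations $h$. Its elements of degree $0$ are the pairs $\varepsilon=(A,B)$, with $A$ acting on $E^1$ and $B$ on $E^0$. Its elements of degree $-1$ are the operators $C$ of Definition \ref{def1}. In this notation $[H,\varepsilon]=-\delta_\varepsilon H$ and $[H,C]=(HC,CH)$.

A $k$-linear form on $\cA$ has {\it length} $k$. It has {\it degree} $m$ if it vanishes on homogeneous arguments $w_j$ unless $\sum_j(1-|w_j|)=m$. Degrees are therefore non-negative. Permutations act on forms with the Koszul signs of the shifted space $\cA[1]$. We use two complexes. In each degree, both are direct products over the lengths $k\ge1$.

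The first is the Chevalley--Eilenberg complex $(\cL,s)$ of $\cA$, regarded as a differential graded Lie algebra. It consists of the forms invariant under the symmetric groups $\mathfrak S_k$. The second is Connes' complex $(\cC,b)$ of forms invariant under the cyclic groups $\mathbb Z_k$. With our grading, $\rH^m(\cC)$ is dual to the cyclic homology $\HC_{m-1}(\cA)$. Summation over $\mathfrak S_k/\mathbb Z_k$ is a chain map $\nu:\cC\to\cL$. Put
\[
\oL=\cL\Big/\sum_aQ_a\cL,\qquad \oC=\cC\Big/\sum_aQ_a\cC .
\]
Define $\cL_{pol}$ and $\oL_{pol}$ in the same way, using polynomial forms.

A cochain of degree $0$ is a formal function of $h$, and $s$ acts on it by $\delta_\varepsilon$, up to sign. A cochain of degree $1$ has one further argument $\varepsilon$. Its differential has a component with two arguments $\varepsilon,\varepsilon'$ and a component with one argument $C$. The vanishing of these components gives the two conditions in Definition \ref{def1}. Thus $\rH^0(\oL_{pol})$ is the space of global invariants, and $\rH^1(\oL_{pol})$ is the space of anomalies modulo trivial ones.

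\subsection{Known facts.}

Let $\cA_N=\mathrm{Mat}_N(\C)\otimes\cA$. This is the algebra attached to the operator $\mathrm{Id}_N\otimes P$. Let $E_{ij}$ be the matrix units. The trace gives a chain map $\tr^*:\cC(\cA)\to\cC(\cA_N)$, and we put $\tau_N=\nu\circ\tr^*$. The first two facts below are identities between explicit formulas, and they hold for differential graded algebras with the Koszul signs.

\begin{fact}[Loday--Quillen, Tsygan; see {\cite[\S10.2]{Lo}}]\label{lqt}
Let $\varphi\in\cL(\cA_N)$ be invariant under $GL_N(\C)$. For $k\le N$, the form
\[
(\theta\varphi)(w_1,\dots,w_k)=\varphi(E_{12}w_1,E_{23}w_2,\dots,E_{k1}w_k)
\]
is cyclic. In lengths at most $N$ one has $\theta s=b\theta$ and $\theta\tau_N=\mathrm{id}$.
\end{fact}

\begin{fact}[Morita invariance {\cite[\S1.2]{Lo}}]\label{morita}
On Hochschild cochains, restriction to $E_{11}\cA$ is a left inverse of $\tr^*$, and a right inverse up to homotopy. The homotopy is a sum of operations which insert $1\in\cA$ among the arguments and apply a linear map to the matrix factors.
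\end{fact}

\begin{fact}[Keller {\cite{Ke}}]\label{keller}
Let $W\to W'$ be an Ore localization. Let $X$ be a bounded complex of finitely generated free $W$-modules which generates the kernel of the induced functor of derived categories. Then there is a long exact sequence
\[
\dots\to\HC_{m+1}(W)\to\HC_{m+1}(W')\to\HC_m(\End_WX)\to\HC_m(W)\to\cdots
\]
\end{fact}

\begin{fact}[Wodzicki {\cite{Wo}}, Grothendieck {\cite{Gr}}]\label{wodz}
Let $V$ be a smooth complex affine variety of dimension $n$. Its cohomology is computed by algebraic differential forms. Its ring $D(V)$ of algebraic differential operators satisfies
\[
\HC_m(D(V))\cong\bigoplus_{l\ge0}\rH^{2n-m+2l}(V).
\]
\end{fact}

We also use the basic properties of local cohomology over a Noetherian ring $R$; see \cite{Iy}. For an ideal $J$, let $\Gamma_JM$ be the submodule of elements killed by a power of $J$. Its derived functors are $\rH^i_J(M)=\varinjlim_m\Ext^i_R(R/J^m,M)$. The functors $\RG_J$ depend only on the zero set of $J$ and are additive over disjoint zero sets. They commute with localization and with each other.

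\subsection{The effect of integration.}

Let $e\in\cA$ be closed and of degree $0$. Let $L_e$ be its action on cochains, and let $\iota_e$ be the insertion of $e$, defined to be zero in length one. On $\cC$, the element $e$ is inserted in every position of the cyclic order. On $\cL$ we have Cartan's identities
\begin{equation}\label{cartan}
L_e=s\iota_e+\iota_es,\qquad L_e\iota_{e'}=\iota_{e'}L_e\quad\text{if }[e,e']=0 .
\end{equation}
They also hold on $\cC$, because $\tau_N$ intertwines these operators and is injective in lengths at most $N$.

In particular, (\ref{cartan}) applies to the abelian Lie algebra $\cO=\cO\cdot\mathrm{Id}_E\subset\cA$. Since $Q_a=-L_{p_a}$, the operators $L_u$ and $\iota_u$ with $u\in\cO$ descend to $\oL$ and $\oC$. We record a standard consequence of Cartan's identities.

\begin{lemma}\label{split}
Let an abelian Lie algebra $\mathfrak a$ act on a non-negatively graded complex $(Y,s)$, with operators $\iota_u$ satisfying (\ref{cartan}). Then the total complex $C^*(\mathfrak a;Y)$ of Lie algebra cochains satisfies
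\[
\rH^m\bigl(C^*(\mathfrak a;Y)\bigr)\cong\bigoplus_i\Hom\bigl(\Lambda^i\mathfrak a,\rH^{m-i}(Y)\bigr).
\]
\end{lemma}

{\it Proof:} Let $u_\alpha$ be a basis of $\mathfrak a$, and let $u^\alpha$ be exterior multiplication by the dual forms. The total differential is $s+\partial$, with $\partial=\sum u^\alpha L_{u_\alpha}$. The operator $\kappa=\sum u^\alpha\iota_{u_\alpha}$ preserves the total degree and is nilpotent in each total degree. By (\ref{cartan}), $[\kappa,s]=\partial$ and $[\kappa,\partial]=0$. Hence $s+\partial=e^\kappa se^{-\kappa}$. $\Box$

\begin{lemma}\label{integ}
For $Y=\cL$, $\cL_{pol}$ or $\cC$ there is a natural isomorphism
\[
\rH^j(\overline Y)\cong\bigoplus_i\Lambda^i\C^n\otimes\rH^{n+j-i}(Y).
\]
\end{lemma}

{\it Proof:} Let $\mathfrak t$ be the span of $p_1,\dots,p_n$. The components of $\sum q_j$ form a regular sequence in $\C[q]$ and in $\C[[q]]$. Each graded piece $Y^m$ is obtained from these rings by taking direct products and direct summands. So the Koszul complex $C^*(\mathfrak t;Y^m)$ has cohomology only in degree $n$, where it is $\overline Y{}^m$. It follows that $\rH^j(\overline Y)\cong\rH^{n+j}(C^*(\mathfrak t;Y))$. Now apply Lemma \ref{split}. $\Box$

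\begin{lemma}\label{poly}
If $P$ is homogeneous, then $\oL_{pol}\to\oL$ is an isomorphism on cohomology.
\end{lemma}

{\it Proof:} Let $P$ have degree $m$. The pair $e=(x\cdot\partial+m,\ x\cdot\partial)$ is closed. Each monomial $x^\beta p^\alpha$, multiplied by a matrix unit, is an eigenvector of $[e,\cdot\,]$; we call its eigenvalue its weight.

Write $\cL=\cL'\oplus\cL''$, where $\cL'$ consists of the forms that vanish on monomials of non-zero total weight, and $\cL''$ of those that vanish on monomials of total weight zero. For given $u_1,\dots,u_k$, only finitely many powers of $x$ give total weight zero. Hence $\cL'\subset\cL_{pol}$.

The operator $L_e$ is invertible on $\cL''$ and on $\cL''\cap\cL_{pol}$, and $\iota_e$ preserves both. By (\ref{cartan}), both are acyclic. So $\cL_{pol}\to\cL$ is an isomorphism on cohomology, and the claim follows from Lemma \ref{integ}. $\Box$

\section{The cyclic ordering of cocycles.}\label{order}

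\subsection{The matching of momenta.}

Fix a length $k$. Let $M$ be the space of $k$-linear forms on $W$ modulo the images of the $Q_a$. Multiplying the $j$-th argument by $p$ on the left and on the right gives commuting vectors of operators $\lambda_j$ and $\rho_j$ on $M$. On symbols, $\lambda_j=\rho_j+q_j$. Put
\[
K=\C[q_1,\dots,q_k]\Big/\Bigl(\sum q_j\Bigr),\qquad R=K[\rho_1,\dots,\rho_k],
\]
and let $\widehat K$ be the completion of $K$ at the origin. The symbol gives an isomorphism of $R$-modules
\begin{equation}\label{coind}
M\cong\Hom_K(R,\widehat K).
\end{equation}

For $u\in\cO$, the operator $L_u$ acts on $M$ as multiplication by
\begin{equation}\label{power}
\sum_j u(\rho_j)-\sum_ju(\lambda_j).
\end{equation}
Let $J\subset R$ be the ideal generated by the elements (\ref{power}). For $\sigma\in\mathfrak S_k$, let $I_\sigma\supset J$ be the ideal generated by the components of the vectors $\rho_j-\lambda_{\sigma(j)}$.

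\begin{lemma}\label{hartogs}
We have $\Gamma_JM=\bigoplus_\sigma\Gamma_{I_\sigma}M$, where $\sigma$ runs over the cycles of length $k$. Moreover, $\rH^i_J(M)=0$ for $1\le i\le n-2$.
\end{lemma}

{\it Proof:} For $k=1$ both ideals are zero, so we assume $k\ge2$.

Let $\sigma$ be a $k$-cycle. The $k$ vectors $\rho_j-\lambda_{\sigma(j)}$ add up to zero. Any $k-1$ of them, together with $\rho_1$, are polynomial coordinates for $R$ over $K$. So $R/I_\sigma^m$ is a free $K$-module, and (\ref{coind}) gives
\[
\Ext_R^i(R/I_\sigma^m,M)=\Ext^i_K(R/I_\sigma^m,\widehat K)=0\qquad(i>0).
\]
Hence $\rH^i_{I_\sigma}(M)=0$ for $i>0$. It therefore suffices to show that the cone $X$ of the natural map
\begin{equation}\label{cone}
\bigoplus_{\sigma\ \text{a $k$-cycle}}\RG_{I_\sigma}M\longrightarrow\RG_JM
\end{equation}
has no cohomology in degrees at most $n-2$.

Let $Z\subset\operatorname{Spec}K$ be the set where $\sum_{j\in T}q_j=0$ for some non-empty proper subset $T\subset\{1,\dots,k\}$. It is a union of linear subspaces of codimension $n$. Let $\mathfrak z\subset K$ be its ideal.

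Consider a complex zero of $J$ whose $q$-coordinate is not in $Z$. The vanishing of (\ref{power}) for all $u$ says that the points $\rho_j$ are a rearrangement of the points $\lambda_j$. So $\rho_j=\lambda_{\sigma(j)}$ for some $\sigma\in\mathfrak S_k$. The sum of $q_j=\lambda_j-\lambda_{\sigma(j)}$ over any cycle of $\sigma$ vanishes, and hence $\sigma$ is a $k$-cycle. For $j\ne l$, the difference $\lambda_j-\lambda_l$ is then a non-empty proper partial sum of the $q$'s. So the $\lambda_j$ are distinct, and $\sigma$ is unique.

Thus, over the complement of $Z$, the zero set of $J$ is the disjoint union of the zero sets of the $I_\sigma$, with $\sigma$ a $k$-cycle. It follows that (\ref{cone}) becomes an isomorphism after inverting any element of $\mathfrak z$. Hence $X\simeq\RG_{\mathfrak z}X$, and $X$ is also the cone of
\begin{equation}\label{cone2}
\bigoplus_\sigma\RG_{I_\sigma}\RG_{\mathfrak z}M\longrightarrow\RG_J\RG_{\mathfrak z}M .
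\end{equation}

By (\ref{coind}), $M$ is a product of copies of $\widehat K$, so it is flat over the polynomial ring $K$. The ideal $\mathfrak z$ has height $n$, so it contains a regular sequence of length $n$. Therefore $\RG_{\mathfrak z}M$ has no cohomology in degrees less than $n$. The same is then true of both sides of (\ref{cone2}), and so $X$ has no cohomology in degrees less than $n-1$. $\Box$

\subsection{Ordered cochains.}

The forms of length $k$ on $\cA$, modulo the images of the $Q_a$, make up the space $(\End(E)^*)^{\otimes k}\otimes M$.

\begin{definition}
Such a form is ordered if it is killed by a power of the ideal generated by the components of
\[
\rho_1-\lambda_2,\quad\rho_2-\lambda_3,\quad\dots,\quad\rho_k-\lambda_1 .
\]
We write $\oC_{ord}\subset\oC$ for the space of cyclic cochains that are ordered in each length.
\end{definition}

The operator $\rho_j-\lambda_{j+1}$ measures the effect of moving a factor $p$ across the gap between two consecutive arguments. Each of the following operations preserves ordered forms.
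\begin{enumerate}
\item Multiplying two consecutive arguments. The result is killed by the operator of the gap between them, and the other gap operators are intertwined.
\item Inserting $1$ into a gap. The operator of that gap corresponds to the sum of the operators of the two new gaps.
\item Permuting the arguments cyclically.
\item Applying $d$, or a linear map on the matrix factors. These commute with all the $\lambda_j$ and $\rho_j$.
\end{enumerate}
So the ordered forms make up a cocyclic complex, and $\oC_{ord}$ is a subcomplex of $\oC$.

\begin{proposition}\label{ordering}
The map $\nu:\oC_{ord}\to\oL$ is injective. It induces an isomorphism on $\rH^j$ for $j\le n-2$.
\end{proposition}

{\it Proof:} Let $\Gamma\oL\subset\oL$ consist of the cochains which in each length are killed by a power of $J$. Equivalently, each component is killed by all sufficiently long products of operators $L_u$, $u\in\cO$. The operators $s$ and $\iota_v$, $v\in\cO$, commute with the $L_u$ and change the length by at most one. Hence they preserve $\Gamma\oL$.

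The group $\mathfrak S_k$ permutes the summands in Lemma \ref{hartogs} transitively. The stabilizer of the summand of the cycle $j\mapsto j+1$ is $\mathbb Z_k$. An $\mathfrak S_k$-invariant element of the direct sum is therefore the same thing as a $\mathbb Z_k$-invariant element of that summand. This says that $\nu:\oC_{ord}\to\Gamma\oL$ is an isomorphism of complexes. It remains to prove that the quotient $Y=\oL/\Gamma\oL$ satisfies
\begin{equation}\label{vanish}
\rH^j(Y)=0\qquad(j\le n-2).
\end{equation}

Fix a length and put $M'=M/\Gamma_JM$. Then $\Gamma_JM'=0$, and $\rH^i_J(M')=\rH^i_J(M)$ for $i\ge1$. By Lemma \ref{hartogs}, $\RG_JM'$ has no cohomology in degrees at most $n-2$.

Choose a finite-dimensional subspace $\mathfrak a\subset\cO$ for which the elements (\ref{power}) generate $J$. The complex $C^*(\mathfrak a;M')$ is the Koszul complex of these generators. It is supported on the zero set of $J$, so its cohomology does not change when $M'$ is replaced by $\RG_JM'$. Hence $\rH^i(\mathfrak a;M')=0$ for $i\le n-2$. By the Hochschild--Serre spectral sequence, also $\rH^i(\cO;M')=0$ for $i\le n-2$.

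As a module over the Lie algebra $\cO$, each graded piece $Y^m$ is a product of direct summands of finite sums of the modules $M'$. Lie algebra cohomology commutes with products, so $\rH^i(\cO;Y^m)=0$ for $i\le n-2$. Since $Y$ is non-negatively graded, the total complex $C^*(\cO;Y)$ has no cohomology in degrees at most $n-2$. By Lemma \ref{split}, its cohomology in degree $j$ contains $\rH^j(Y)$ as a direct summand. This proves (\ref{vanish}). $\Box$

\section{The isomorphism with the homology of $U$.}\label{cyclic}

\subsection{Removing the ordering condition.}

\begin{lemma}\label{ordmorita}
The map $\tr^*:\oC_{ord}(\cA)\to\oC_{ord}(\cA_N)$ is an isomorphism on cohomology.
\end{lemma}

{\it Proof:} The maps and the homotopy in Fact \ref{morita} commute with the $Q_a$. By the list in the previous subsection, they preserve ordered forms. So $\tr^*$ is a map of the cocyclic complexes of ordered forms which is an isomorphism on Hochschild cohomology. The degrees are bounded below, so Connes' exact sequence and the five lemma show, by induction on the degree, that it is an isomorphism on cyclic cohomology. $\Box$

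\begin{proposition}\label{liecyc}
The map $\nu:\rH^j(\oC)\to\rH^j(\oL)$ is an isomorphism for $j\le n-2$.
\end{proposition}

{\it Proof:} It is surjective by Proposition \ref{ordering}. Let $T\in\oC$ be a cocycle of degree $j$ such that $\nu T$ is exact, and fix $N$.

Apply Proposition \ref{ordering} to $\cA_N$, and then Lemma \ref{ordmorita}. We obtain a cocycle $T'\in\oC_{ord}(\cA)$ such that $\tau_NT-\tau_NT'$ is exact. Restricting to $E_{11}\cA$, we see that $\nu T-\nu T'$ is exact, and hence so is $\nu T'$. By Proposition \ref{ordering}, $T'$ is exact. Therefore $\tau_NT=s\varphi$ for some $\varphi\in\oL(\cA_N)$.

Averaging over the unitary group, we may assume that $\varphi$ is invariant under $GL_N(\C)$. The map $\theta$ commutes with the $Q_a$, so Fact \ref{lqt} gives $T=b\theta\varphi$ in lengths at most $N$.

Now $\oC$ is the linear dual of the complex of cyclic chains annihilated by the translations. Every chain has bounded length, and $N$ is arbitrary. So $T$ vanishes on all cycles of that complex, and hence $T$ is exact. $\Box$

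\subsection{The cyclic homology of $\cA$.}

\begin{lemma}\label{hc}
For $m\le2n-1$ we have $\rH^m(\cC)\cong\bigoplus_{l\ge0}\rH_{2n-m+2l}(U)$. In particular, $\rH^m(\cC)=0$ for $m<n$.
\end{lemma}

{\it Proof:} Let $f=\det P$. Taking $p$ as the coordinate and $x=i\,\partial/\partial p$ identifies $W$ with $D(\C^n)$, and the Ore localization $W'=W[f^{-1}]$ with $D(U)$. Let $X=E\otimes W$ be the complex of right $W$-modules with differential $P$. Then $\End_WX=\cA$.

The kernel in Fact \ref{keller} consists of the complexes $Y$ in which every cohomology class is killed by a power of $f$. It contains $X$, because $P$ is invertible over $W'$. To see that $X$ generates it, we must show that $\Hom_W(X,Y)$ has non-zero cohomology whenever such a $Y$ does.

If $\rH^*(Y)\ne0$, then as an $\cO$-module it contains a copy of $\cO/\mathfrak p$ for some prime ideal $\mathfrak p$, and $f\in\mathfrak p$. Over this domain $P$ has determinant zero, so it has a non-zero null vector. Thus $P$ does not act injectively on $\rH^*(Y)^r$. Since $\Hom_W(X,Y)$ is a shift of the cone of $P$ acting on $Y^r$, it has non-zero cohomology.

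So Fact \ref{keller} applies. By Fact \ref{wodz}, $\HC_i(W)=0$ for $i<2n$. Hence $\HC_{m-1}(\cA)\cong\HC_m(D(U))$ for $m\le2n-1$. We apply Fact \ref{wodz} to $U$ and dualize. The last assertion holds because the affine variety $U$ has no homology above degree $n$. $\Box$

\medskip

Combining Proposition \ref{liecyc} with Lemmas \ref{integ}, \ref{poly} and \ref{hc}, we obtain:

\begin{theorem}\label{all}
For every $P$ with $\det P\not\equiv0$ and every $0\le j\le n-2$,
\[
\rH^j(\oL)\cong\bigoplus_{i=0}^j\ \bigoplus_{l\ge0}\ \Lambda^i\C^n\otimes\rH_{n-j+i+2l}(U).
\]
If $P$ is homogeneous, the same formula holds for $\rH^j(\oL_{pol})$.
\end{theorem}

\section{Conclusion: The invariants and the anomalies.}\label{conclusion}

\subsection{The period formula.}

{\it Proof of Theorem \ref{general}:} The two isomorphisms are the cases $j=0,1$ of Theorem \ref{all}. In particular, the space of global invariants has the finite dimension $\dim\rH_n(U)$. It remains to show that $S_\gamma$ is an invariant and that $\gamma\mapsto S_\gamma$ is injective.

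Consider a product of operators $e^{iq_j\cdot x}u_j(p)$, where the $u_j$ are matrices over $\cO[f^{-1}]$ and $\sum q_j=0$. It is a matrix function of $p$, which we expand in powers of $q$. Define $\Tr_\gamma$ of the product by integrating its trace over $\gamma$, term by term. A cyclic permutation of the factors changes this trace by a translation of $p$, and $\int_\gamma$ kills derivatives. So $\Tr_\gamma$ is cyclically invariant. The meaning of (\ref{period}) is
\[
S_\gamma(H)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\Tr_\gamma(P^{-1}h)^k .
\]
Hence
\[
\delta_\varepsilon S_\gamma=\Tr_\gamma\bigl(H^{-1}(AH-HB)\bigr)=\Tr_\gamma A-\Tr_\gamma B=0,
\]
because polynomial $n$-forms are exact. If $P$ is homogeneous, Lemma \ref{poly} shows that the symbols of $S_\gamma$ are polynomial.

The polarization of $S_\gamma$ is $\nu T_\gamma$, where
\[
T_\gamma(h_1,\dots,h_k)=(-1)^{k-1}\Tr_\gamma(P^{-1}h_1\cdots P^{-1}h_k).
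\]
This cochain is ordered, because $p$ commutes with $P^{-1}$. Suppose that $S_\gamma=0$. Then $T_\gamma=0$ by Proposition \ref{ordering}. Set $q=0$ and let each $h_j$ be a polynomial times a matrix unit. We find that $\int_\gamma$ kills every product of entries of $P^{-1}$ with a polynomial. Since $f^{-1}=\det P^{-1}$, it kills every algebraic $n$-form on $U$. By Fact \ref{wodz}, $\gamma=0$. $\Box$

\subsection{The heat coefficient.}\label{heat}

Let $P=|p|^{2\ell}\,\mathrm{Id}_r$. We first recall the construction of $S$ and $\mathfrak A$ (compare \cite{Se,BJM}) and check their properties.

Expand $e^{-tH}$ in powers of $h$ by Duhamel's formula, and define $\Tr$ like $\Tr_\gamma$, with $(2\pi)^{-n}\int_{\R^n}$ in place of $\int_\gamma$. After expansion in $q$, each integrand is a polynomial times $e^{-t|p|^{2\ell}}$. So the integrals converge and $\Tr$ is cyclically invariant.

Consider a term of $\Tr(Ce^{-tH})$ with $k$ factors $h$ and $\mu$ derivatives in $x$, in which the orders of $C$ and of the factors $h$ add up to $m$. By scaling, it is a multiple of $t^{w/2\ell}$, where
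\[
w=\mu-n-m+2\ell k .
\]
We call $w$ the weight of the term. The sum $a(C)=a(C;H)$ of the terms of weight zero is local, because $\mu$ is determined by $k$ and $m$. For $C=1$ we keep only the terms with $k\ge1$.

\begin{lemma}\label{exist}
The functional $S$ is a global invariant, and $\mathfrak A$ is an $SO(n)$-invariant anomaly. If $n$ is even, then $S\ne0$ and $\mathfrak A$ is not trivial.
\end{lemma}

{\it Proof:} Write $C=A-B$ and $C'=A'-B'$. We have $\delta_\varepsilon\Tr e^{-tH}=t\partial_t\Tr(Ce^{-tH})$, which has no term of degree zero in $t$. So $S$ is invariant. Cyclicity shows that $\mathfrak A$ vanishes on the trivially acting parameters, and its rotation invariance is clear.

To prove (\ref{wz}), consider $\Tr(Xe^{-t_1H}Ye^{-t_2H})$ for $X,Y\in\cD$. Each of its terms is a polynomial in $t_1,t_2$ times a power of $t_1+t_2$. So its part of degree zero in $(t_1,t_2)$ is, term by term, a polynomial $G_{X,Y}(z)$ in $z=t_2/(t_1+t_2)$. By cyclicity,
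\[
G_{X,Y}(z)=G_{Y,X}(1-z),\qquad G_{X,Y}(1)=a(XY).
\]
Duhamel's formula gives
\[
\delta_\varepsilon e^{-tH}=\int_{t_1+t_2=t}\Bigl[\partial_{t_2}\bigl(e^{-t_1H}Ae^{-t_2H}\bigr)-\partial_{t_1}\bigl(e^{-t_1H}Be^{-t_2H}\bigr)\Bigr]dt_2 .
\]
Multiplying by $C'$ and taking the part of degree zero of the trace, we get
\begin{align*}
\delta_\varepsilon a(C')&=\int_0^1\Bigl[(1-z)\frac{dG_{C',A}}{dz}+z\,\frac{dG_{C',B}}{dz}\Bigr]dz\\
&=-a(AC')+a(C'B)+\int_0^1G_{C',C}(z)\,dz .
\end{align*}
The last integral is symmetric in $\varepsilon$ and $\varepsilon'$. Therefore
\[
\delta_\varepsilon a(C')-\delta_{\varepsilon'}a(C)=-a\bigl([A,A']-[B,B']\bigr),
\]
which is (\ref{wz}).

Now let $n=2k$ and take $h=V(x)|p|^{2\ell-2}\,\mathrm{Id}_r$. The term of $S$ of order $k$ is
\[
\frac{(-1)^kr}{k!\,(2\pi)^n}\int V^k\,dx\int|p|^{k(2\ell-2)}e^{-|p|^{2\ell}}dp .
\]
So $S\ne0$.

Finally, suppose that $\mathfrak A(\varepsilon)=\delta_\varepsilon F$. Choose $\varepsilon$ equal to $(x\cdot\partial+2\ell,\ x\cdot\partial)$ near the support of $h$, and consider the terms of positive order in $h$. On these terms $\delta_\varepsilon$ acts by $\delta h=[x\cdot\partial,h]+2\ell h$. It multiplies each term of $F$ by its weight $w$, so $\delta_\varepsilon F$ has no term of weight zero. But $\mathfrak A(\varepsilon)=2\ell S$ is non-zero and has weight zero. This is a contradiction. $\Box$

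\medskip

{\it Proof of Theorem \ref{main}:} The function $\sum p_a^2$ makes $U$ a fibre bundle over $\C\setminus\{0\}$. The fibre is homotopy equivalent to $S^{n-1}$, and the monodromy is the antipodal map, which has degree $(-1)^n$. By the Wang sequence, $\rH_n(U)$ and $\rH_{n-1}(U)$ are one-dimensional if $n$ is even, and zero if $n$ is odd. With Theorem \ref{general} and Lemma \ref{exist}, this proves part 2 and the assertions about invariants in part 1.

Let $n$ be even. Proposition \ref{liecyc} and Lemmas \ref{integ}, \ref{poly} and \ref{hc} give an $SO(n)$-equivariant isomorphism
\[
\rH^1(\oL_{pol})\cong\rH^{n+1}(\cC)\oplus\bigl(\C^n\otimes\rH^n(\cC)\bigr),
\]
in which $\C^n$ is the standard representation and $\rH^{n+1}(\cC)$ and $\rH^n(\cC)$ are one-dimensional. The group $SO(n)$ is perfect, so it acts trivially on these two lines. The invariant classes therefore form a line. By Lemma \ref{exist}, this line is spanned by the class of $\mathfrak A$. $\Box$

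\subsection{The restriction to metrics.}

We use three classical results. First, the heat expansion can be differentiated with respect to parameters \cite{Gi2}. Hence $a(\phi;H_g)$ is the Taylor series of $\int\phi\,a_n(g)\,dV_g$ at the Euclidean metric. Second, by a theorem of Gilkey \cite{Gi1}, a scalar Riemannian invariant of weight $-n$ whose integral does not depend on the metric has the form $c'\Pf+\dv T$. Third, by a theorem of Anderson \cite{An}, in even dimensions a natural symmetric two-tensor which is locally an Euler--Lagrange expression is the Euler--Lagrange expression of a natural Lagrangian.

\medskip

{\it Proof of Corollary \ref{metric}:} By Theorem \ref{main}, $\int I\,dV_g$ is a restriction exactly when the Taylor series of $\int(I-c\,a_n)\,dV_g$ vanishes for some $c$. The Euler--Lagrange tensor of this integral is a polynomial in $g^{-1}$ and the jets of $g$. So the Taylor series vanishes exactly when that tensor is identically zero. Part 1 now follows from Gilkey's theorem.

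For part 2, average the anomaly over $SO(n)$. This preserves the hypotheses, so by Theorem \ref{main} we may assume that the anomaly is $c_0\mathfrak A+\delta_\varepsilon F$. The restriction of $\mathfrak A$ vanishes on vector fields and equals $-2\int\phi\,a_n\,dV_g$ on conformal re-scalings. Hence the formal local functional $\Phi(g)=F(H_g)$ is invariant under vector fields, and its conformal variation is $\int\phi\,(I+2c_0a_n)\,dV_g$. These properties persist if we keep only the terms of $\Phi$ with $n$ derivatives and average over $O(n)$.

The Euler--Lagrange expression of $\Phi$ then transforms as a tensor density, and each of its terms has $n$ derivatives. Evaluating it in normal coordinates shows that it is the Taylor series of a natural tensor density, polynomial in the curvature and its covariant derivatives. This tensor density satisfies the Helmholtz conditions, since its Taylor series does. By Anderson's theorem it comes from a natural Lagrangian. Keeping the part with $n$ derivatives, we may take this Lagrangian to be a scalar Riemannian invariant $I_0$ of weight $-n$.

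The density $I_0\,dV_g$ is invariant under constant re-scalings, so its conformal variation involves only derivatives of $\phi$. Integration by parts shows that $I+2c_0a_n$ is the divergence of a natural vector field. $\Box$

\end{document}
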